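\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\def\BC{\mathbb C}
\def\BP{\mathbb P}
\def\BO{\mathbb O}
\def\BS{\mathbb S}
\def\fg{\mathfrak g}
\def\cO{\mathcal O}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Griffiths-Harris rigidity via complete reducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Landsberg's theorem that the second fundamental form at a general point characterizes the rank two compact Hermitian symmetric spaces, apart from the quadrics and $\BP^1\times\BP^m$. The main tools are the Nullstellensatz and Weyl's theorem on complete reducibility.
\end{abstract}

\maketitle

\section{Introduction}

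Let $X^n\subset\BP^{n+a}$ be a connected complex submanifold, not necessarily closed. Near a point $x_0$ it is a graph over its tangent space. The quadratic terms of this graph span a system of quadrics $|II_{X,x_0}|\subset S^2T^*_{x_0}X$, the projective second fundamental form. {\it Which varieties can be recognized from this system at a general point?}

Griffiths and Harris \cite{GH} asked whether the Segre variety $\BP^2\times\BP^2$ can be. Landsberg \cite{L1,L2} showed that it can, and went on to treat the other Hermitian symmetric spaces of rank two. His proofs use moving frames and eliminate the higher differential invariants case by case, in \cite{L2} by decomposing them into irreducible modules. Hwang and Yamaguchi \cite{HY} found a uniform proof, which also covers higher rank. It rests on Se-ashi's theory of linear differential systems \cite{Se} and on Kostant's computation of Lie algebra cohomology \cite{Ko}. Their method was developed further in \cite{LR,DMM}.

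The proof given here needs no frame bundles, cohomology or tensor product decompositions. The first Taylor term in which $X$ differs from the model $Z$ solves a linear differential equation with constant coefficients. By the Nullstellensatz, the solutions form a finite dimensional space of polynomials. The semisimple Lie algebra of $Z$ acts on this space, so by Weyl's theorem the solutions induced by projective transformations have an invariant complement. This complement is closed under differentiation and contains no nonzero constant, so it is zero. Hence the Taylor term can be removed by a projective transformation.

Several ingredients are borrowed. Normalizing the Taylor series one degree at a time is the strategy of \cite{L1,L2}, and for cubic terms our equation \eqref{pde} is a case of the higher order Bertini theorem of \cite{L2}. The use of the full Lie algebra of $Z$, rather than the isotropy algebra, is central to \cite{Se,HY}. Lemma \ref{finite} is an instance of the classical criterion for a system to be of finite type, see \cite{Sp}. Differentiating down to the constants is a familiar device for transitive Lie algebras, compare \cite{KN}. The contribution of this paper is that these simple remarks, together with Weyl's theorem, suffice. None of the results just listed is assumed.

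\begin{theorem}[Landsberg]\label{main}
Let $Z$ be a rank two compact Hermitian symmetric space in its minimal homogeneous embedding, other than a quadric or $\BP^1\times\BP^m$. That is, let $Z$ be one of
$$
\BP^l\times\BP^m\ \ (l,m\geq 2),\qquad G(2,m)\ \ (m\geq 5),\qquad \BS_{10},\qquad \BO\BP^2 .
$$
Let $X^n\subset\BP^{n+a}$ be a connected complex submanifold and let $x_0\in X$ be a general point. If $|II_{X,x_0}|\simeq|II_{Z,z}|$ for $z\in Z$, then the Zariski closure $\overline X$ is projectively equivalent to $Z$.
\end{theorem}

No assumption is made on the codimension $a$; it is part of the conclusion that $X$ spans a linear space of the right dimension. The statement in \cite{L2} does not explicitly exclude $\BP^1\times\BP^m$, but the conclusion is false for these varieties, see \cite{LR} and Remark \ref{sharp}.

\section{Graphs and normal fields}

Throughout, $O(j)$ denotes a holomorphic function vanishing to order at least $j$ at the origin.

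\subsection{The homogeneous model}

We recall the standard description of $Z$, see, e.g., \cite{LM}. There are vector spaces $T$, $N_0$ and a symmetric bilinear map $Q:T\times T\to N_0$ whose components span $|II_{Z,z}|$ and whose values span $N_0$. These maps are listed in \S\ref{cases}. The hypothesis on $X$ gives $n=\dim T$ and $a\geq\dim N_0$. Choose a space $N\supset N_0$ of dimension $a$ and put
$$
V=\BC\oplus T\oplus N,\qquad p(x)=(1,x,Q(x,x))\quad (x\in T).
$$
Then $Z\subset\BP V$ is the closure of $U=\{[p(x)]\mid x\in T\}$. It is homogeneous under a connected semisimple group $G\subset GL(V)$, which acts trivially on a complement of $N_0$ in $N$. This group contains the translations
$$
\tau_u(s,x,y)=\bigl(s,\ x+su,\ y+2Q(u,x)+sQ(u,u)\bigr),\qquad u\in T,
$$
which send $p(x)$ to $p(x+u)$ and fix $N$ pointwise. Let $\fg$ be the Lie algebra of $G$, and let
$$
C=\{v\in T\mid Q(v,v)=0\}.
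$$

\subsection{The leading term}

Choose coordinates in which $x_0=[p(0)]$ and $X$ is locally the graph
$$
\{[1:x:f(x)]\},\qquad f(x)=Q(x,x)+O(3).
$$
The second fundamental form at $[1:x:f(x)]$ is given by the Hessian $f''(x)\in S^2T^*\otimes N$. Its system of quadrics is isomorphic to $|II_{Z,z}|$ exactly when $f''(x)$ lies in the $GL(T)\times GL(N)$-orbit $\cO$ of $Q$. This orbit is a smooth, locally closed subvariety. So the condition $f''(x)\in\cO$ either fails off a proper analytic subset or holds off one. As $x_0$ is general, it holds for all $x$ near $0$. This is our only use of generality.

\begin{lemma}\label{leading}
Suppose $f(x)=Q(x,x)+h(x)+O(k+1)$, with $h$ homogeneous of degree $k\geq3$. Then
\begin{equation}\label{pde}
\partial_v^2h(x)\in Q(v,T)\qquad\text{for all }x\in T,\ v\in C.
\end{equation}
\end{lemma}

\begin{proof}
Fix $x$. For small $t$, the curve
$$
f''(tx)=2Q+t^{k-2}h''(x)+O(k-1)
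$$
lies in $\cO$. Substituting it into local equations of $\cO$ shows that $h''(x)$ is tangent to $\cO$ at $2Q$. Thus there are $A\in\End T$ and $B\in\End N$ with
$$
h''(x)(u,w)=BQ(u,w)+Q(Au,w)+Q(u,Aw).
$$
Now take $u=w=v$.
\end{proof}

Let $S$ be the vector space of all holomorphic maps $h:T\to N$ satisfying \eqref{pde}.

\subsection{Normal fields}

A {\it normal field} is a holomorphic section of the normal bundle of $Z$ over an open set. It assigns to each vector $q$ lying over that set an element $\sigma(q)\in V/\hat T_qZ$, with $\sigma(cq)=c\,\sigma(q)$ for $c\in\BC^*$. Here $\hat T_qZ\subset V$ is the affine tangent space. The group $G$ acts by $(g\sigma)(q)=g\,\sigma(g^{-1}q)$, so $\fg$ acts by Lie derivatives on the normal fields over $U$.

The space $\hat T_{p(x)}Z$ is spanned by $p(x)$ and the vectors $(0,u,2Q(x,u))$, $u\in T$, so $N$ is a complement to it. We may therefore identify normal fields over $U$ with holomorphic maps $h:T\to N$, by the rule
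$$
\sigma(p(x))=h(x)\mod \hat T_{p(x)}Z .
$$
The translation $\tau_u$ sends $h(x)$ to $h(x-u)$. Hence {\it each $\partial_u$ is the action of an element of $\fg$.}

Every $A\in\End V$ defines a normal field $q\mapsto Aq \bmod \hat T_qZ$. Call the corresponding map $h_A$, and put
$$
S_0=\{h_A\mid A\in\End V\}.
$$
This is a $\fg$-module, since $g\,h_A=h_{gAg^{-1}}$. It contains every constant $y_0\in N$, as one sees by taking $A(s,x,y)=(0,0,sy_0)$.

\begin{lemma}\label{module}
$S$ is a $\fg$-module containing $S_0$.
\end{lemma}

\begin{proof}
For a line $\ell\subset Z$, let $\hat\ell\subset V$ be the corresponding plane, and let $W_\ell\subset V$ be the span of the affine tangent spaces of $Z$ at the points of $\ell$. Call a normal field $\sigma$ {\it admissible} if, for every line $\ell\subset Z$, the map $\sigma \bmod W_\ell$ agrees locally on $\hat\ell$ with a linear map $\hat\ell\to V/W_\ell$. This condition is local and $G$-invariant, and the fields $q\mapsto Aq$ satisfy it.

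We claim that on open subsets of $U$ admissibility is equivalent to \eqref{pde}. The lines of $Z$ that meet $U$ are parametrized by
$$
p(x+tv)=p(x)+t\,(0,v,2Q(x,v)),\qquad 0\neq v\in C.
$$
The description of the tangent spaces gives $W_\ell=\hat T_{p(x)}Z\oplus Q(v,T)$, so $V/W_\ell=N/Q(v,T)$. Admissibility therefore says that $h(x+tv)\bmod Q(v,T)$ is locally an affine function of $t$. This is \eqref{pde}.

It follows that $S_0\subset S$. Moreover, if $h\in S$ and $\zeta\in\fg$, then $\exp(t\zeta)h$ satisfies \eqref{pde} wherever it is defined in $U$. Differentiating at $t=0$ gives $\zeta h\in S$.
\end{proof}

\section{Vanishing tools}

In this section we deduce Theorem \ref{main} from the following property of $Q$, which is checked in \S\ref{cases}:
\begin{equation}\label{star}
\bigcap_{v\in C,\ \xi(v)\neq0}Q(v,T)=0\qquad\text{for every nonzero }\xi\in T^*.
\end{equation}

\subsection{A bound on the degree}

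\begin{lemma}\label{finite}
$S$ is a finite dimensional space of polynomials.
\end{lemma}

\begin{proof}
View $\Sym T$ both as the ring of constant coefficient differential operators on $T$ and as the ring of polynomials on $T^*$. Let $I\subset\Sym T$ be the ideal of operators that annihilate $S$.

Let $0\neq\xi\in T^*$. By \eqref{star} there are $v_1,\dots,v_r\in C$ with all $\xi(v_i)\neq0$ and $\bigcap_iQ(v_i,T)=0$. For $h\in S$, the map $\partial_{v_i}^2h$ takes values in the fixed subspace $Q(v_i,T)$, and hence so do all its derivatives. Thus $\partial_{v_1}^2\cdots\partial_{v_r}^2h$ takes values in every $Q(v_i,T)$, and is zero. So $v_1^2\cdots v_r^2$ is an element of $I$ that does not vanish at $\xi$.

By the Nullstellensatz, $I$ contains $S^jT$ for some $j$. Every element of $S$ is then a polynomial of degree less than $j$.
\end{proof}

\subsection{Complete reducibility}

Weyl's theorem \cite[\S6.3]{Hu} states that every submodule of a finite dimensional module over a complex semisimple Lie algebra has an invariant complement.

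\begin{proposition}\label{weyl}
$S=S_0$.
\end{proposition}

\begin{proof}
By Lemmas \ref{module} and \ref{finite}, $S=S_0\oplus S'$ for some $\fg$-submodule $S'$. In particular $S'$ is stable under all $\partial_u$. If it contained a nonzero polynomial, it would contain a nonzero constant. But the constants lie in $S_0$.
\end{proof}

\subsection{Normalizations}

\begin{lemma}\label{normalize}
Suppose $f(x)=Q(x,x)+h(x)+O(k+1)$, where $0\neq h\in S_0$ is homogeneous of degree $k\geq3$. Then $k\leq4$, and some projective transformation fixing $[p(0)]$ takes the graph of $f$ to the graph of a map $Q(x,x)+O(k+1)$.
\end{lemma}

\begin{proof}
Define a quadratic map $F:V\to N$ by $F(s,x,y)=sy-Q(x,x)$. Its differential
$$
dF_{p(x)}(s',x',y')=y'-2Q(x,x')+s'Q(x,x)
$$
vanishes on $\hat T_{p(x)}Z$ and is the identity on $N$. Hence $h_A(x)=dF_{p(x)}(Ap(x))$.

Give the summands $\BC,T,N$ of $V$ the weights $0,1,2$. Every endomorphism of $V$ is a sum of endomorphisms that lower weights by $d$, with $-2\leq d\leq2$. If $A$ lowers weights by $d$, then the weight $i$ component of $Ap(x)$ is homogeneous of degree $i+d$, so $h_A$ is homogeneous of degree $2+d$. It follows that $k\leq4$, and that $h=h_A$ for some $A$ lowering weights by $d=k-2\geq1$.

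The map $g=\mathrm{Id}-A$ is unipotent and fixes $p(0)$. Put $P=(1,x,f(x))$. The weight $i$ component of $AP$ is that of $Ap(x)$ plus $O(i+d+1)$. Therefore
$$
F(P)=h+O(k+1),\qquad dF_P(AP)=h+O(k+1),\qquad F(AP)=O(k+d),
$$
and so
$$
F(gP)=F(P)-dF_P(AP)+F(AP)=O(k+1).
$$
Write $gP=s\cdot(1,\tilde x,\tilde y)$. Then $s=1+O(1)$ and $\tilde x=x+O(2)$, so the transformed manifold is a graph over $\tilde x$. On it, $\tilde y-Q(\tilde x,\tilde x)=s^{-2}F(gP)=O(k+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $f(x)-Q(x,x)$ is not zero, its lowest order term lies in $S_0$, by Lemma \ref{leading} and Proposition \ref{weyl}. By Lemma \ref{normalize}, this term has degree $3$ or $4$ and can be removed by a projective transformation. The transformed manifold satisfies the same hypotheses, so we may repeat the argument. After at most two steps, $f(x)=Q(x,x)$. Then $X$ and $Z$ share an open set, and $\overline X=Z$ because $X$ is connected.
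\end{proof}

\section{Case of $\BP^l\times\BP^m$, $G(2,m)$, $\BS_{10}$ and $\BO\BP^2$}\label{cases}

It remains to check \eqref{star}.

\subsection{Models}

Let $K$ be the semisimple part of a Levi factor of the stabilizer of $[p(0)]$. It is connected, it acts on $T$ and $N_0$, and $Q$ is $K$-equivariant. The data are as follows, where $x=(b,c)$ except in the third row, and $\BO$ denotes the complexified octonions.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
Z&K&T&N_0&Q(x,x)\\ \hline
\BP^l\times\BP^m&SL_l\times SL_m&\BC^l\oplus\BC^m&\BC^l\otimes\BC^m&b\otimes c\\
G(2,m)&SL_2\times SL_{m-2}&\BC^2\otimes\BC^{m-2}&\Lambda^2\BC^{m-2}&b\wedge c\\
\BS_{10}&SL_5&\Lambda^2\BC^5&\Lambda^4\BC^5&x\wedge x\\
\BO\BP^2&Spin_{10}&\BO\oplus\BO&\BC\oplus\BC\oplus\BO&(b\bar b,c\bar c,b\bar c)
\end{array}
$$
In the last row, $T$ is a half-spin module and $N_0$ is the vector module. Thus $N_0$ is always irreducible, and $T$ is irreducible except in the first row, where it has two irreducible summands.

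Each irreducible summand of $T$ contains a nonzero $v\in C$ with $Q(v,T)\neq N_0$:
\begin{itemize}
\item For $\BP^l\times\BP^m$, take $v=(e_1,0)$ or $v=(0,e_1)$. In both cases $e_2\otimes e_2\notin Q(v,T)$.
\item For $G(2,m)$, take $v=(e_1,0)$. Then $e_2\wedge e_3\notin Q(v,T)$.
\item For $\BS_{10}$, take $v=e_1\wedge e_2$. Then $e_2\wedge e_3\wedge e_4\wedge e_5\notin Q(v,T)$.
\item For $\BO\BP^2$, take $v=(b,0)$ with $b\neq0$ and $b\bar b=0$. Then $(0,1,0)\notin Q(v,T)$.
\end{itemize}

\subsection{Proof of \eqref{star}}

Let $0\neq\xi\in T^*$ and $0\neq y\in N_0$. Choose an irreducible summand of $T$ on which $\xi$ is not zero. Take $v$ in it as above, and a nonzero $\eta\in N_0^*$ vanishing on $Q(v,T)$. By irreducibility, neither of the holomorphic functions
$$
g\mapsto\xi(gv),\qquad g\mapsto\eta(g^{-1}y)
$$
vanishes identically on $K$. Since $K$ is connected, both are nonzero at some $g$. Then $gv\in C$, $\xi(gv)\neq0$, and $y\notin gQ(v,T)=Q(gv,T)$. So the intersection in \eqref{star} lies in $N_0$ and contains no nonzero $y$. This completes the proof of Theorem \ref{main}. \qed

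\begin{remark}\label{sharp}
For the quadrics and for $\BP^1\times\BP^m$, both \eqref{star} and the theorem fail. Any hypersurface with nondegenerate Gauss map has the second fundamental form of a quadric at its general points. For $\BP^1\times\BP^m$, consider the graph of
$$
f(t,c)=tc+\exp(t)\,e_1,\qquad (t,c)\in\BC\oplus\BC^m.
$$
Its second fundamental form is spanned by $dt\,(dc_1+\frac12\exp(t)\,dt)$ and the $dt\,dc_j$ with $j\geq2$. At every point this system is isomorphic to that of $\BP^1\times\BP^m$, yet the graph is transcendental.
\end{remark}

\begin{thebibliography}{DMM}

\bibitem[DMM]{DMM} B. Doubrov, Y. Machida and T. Morimoto, {\it Extrinsic geometry and linear differential equations}, SIGMA {\bf 17} (2021), Paper 061.

\bibitem[GH]{GH} P. Griffiths and J. Harris, {\it Algebraic geometry and local differential geometry}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 12} (1979), 355--452.

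\bibitem[Hu]{Hu} J. E. Humphreys, {\it Introduction to Lie algebras and representation theory}, Graduate Texts in Math. {\bf 9}, Springer, 1972.

\bibitem[HY]{HY} J.-M. Hwang and K. Yamaguchi, {\it Characterization of Hermitian symmetric spaces by fundamental forms}, Duke Math. J. {\bf 120} (2003), 621--634.

\bibitem[KN]{KN} S. Kobayashi and T. Nagano, {\it On filtered Lie algebras and geometric structures I}, J. Math. Mech. {\bf 13} (1964), 875--907.

\bibitem[Ko]{Ko} B. Kostant, {\it Lie algebra cohomology and the generalized Borel-Weil theorem}, Ann. of Math. {\bf 74} (1961), 329--387.

\bibitem[L1]{L1} J. M. Landsberg, {\it On the infinitesimal rigidity of homogeneous varieties}, Compositio Math. {\bf 118} (1999), 189--201.

\bibitem[L2]{L2} J. M. Landsberg, {\it Griffiths-Harris rigidity of compact Hermitian symmetric spaces}, J. Differential Geom. {\bf 74} (2006), 395--405; arXiv:math/0207287.

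\bibitem[LM]{LM} J. M. Landsberg and L. Manivel, {\it On the projective geometry of rational homogeneous varieties}, Comment. Math. Helv. {\bf 78} (2003), 65--100.

\bibitem[LR]{LR} J. M. Landsberg and C. Robles, {\it Fubini-Griffiths-Harris rigidity and Lie algebra cohomology}, Asian J. Math. {\bf 16} (2012), 561--586; arXiv:0707.3410.

\bibitem[Se]{Se} Y. Se-ashi, {\it On differential invariants of integrable finite type linear differential equations}, Hokkaido Math. J. {\bf 17} (1988), 151--195.

\bibitem[Sp]{Sp} D. C. Spencer, {\it Overdetermined systems of linear partial differential equations}, Bull. Amer. Math. Soc. {\bf 75} (1969), 179--239.

\end{thebibliography}

\end{document}
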